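\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Bs}{\mathcal{S}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\Ar}{\mathcal{A}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Invariant distributions and cohomological stability\\ for critical circle maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every smooth critical circle map whose rotation number is
Lebesgue typical, or a quadratic irrational, preserves a distribution
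which is not a multiple of its invariant measure. Thus the theorem of
Avila and Kocsard on circle diffeomorphisms does not extend to maps with
a critical point. For the same rotation numbers we show that the space
of smooth coboundaries is closed, although this fails for some
Diophantine ones. For every irrational rotation number, the invariant
distributions of any given order form a finite-dimensional space.
\end{abstract}

\section{Introduction}

Let $F$ be a smooth map of a closed manifold. A smooth function $\phi$
is a \emph{coboundary} when the cohomological equation
\begin{equation}\label{eq:CE}
  u\circ F-u=\phi
\end{equation}
has a smooth solution $u$. Every $F$-invariant distribution vanishes on
the coboundaries, so the study of \eqref{eq:CE} splits into two problems:
\begin{itemize}
\item[\textit{(i)}] to find the invariant distributions;
\item[\textit{(ii)}] to decide whether they are the only obstructions,
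  that is, whether the space of coboundaries is closed. When it is, $F$
  is called \emph{cohomologically $C^\infty$-stable}.
\end{itemize}

\subsection{Invariant distributions on the circle}

For a $C^\infty$ circle diffeomorphism with irrational rotation number,
both problems were solved by Avila and Kocsard~\cite{AK}. The invariant
distributions are the multiples of the invariant measure, and stability
holds exactly when the rotation number is Diophantine. Navas and
Triestino~\cite{NT} excluded other invariant distributions of order one
for $C^2$ diffeomorphisms. See also~\cite{Pe} for the stability of
commuting diffeomorphisms.

At the boundary of the set of diffeomorphisms lie the \emph{critical
circle maps}. By this we mean orientation-preserving $C^\infty$
homeomorphisms of $\T=\R/\Z$ having exactly one critical point, which is
of finite order. The standard examples are
\[
  x\mapsto x+t-\frac{1}{2\pi}\sin 2\pi x .
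\]
When the rotation number is irrational, such a map is topologically
conjugate to a rotation~\cite{Yo}. We refer to~\cite{dFG} for a survey.

De Faria, Guarino and Nussenzveig~\cite{dFGN} proved that the invariant
distributions \emph{of order one} of these maps, and of their analogues
with several critical points, are again the multiples of the invariant
measure. Their work leaves open whether this is so in every order, as it
is for diffeomorphisms. We show that it is not.

\begin{thmA}
There is a set $\Ar\subset(0,1)\setminus\Q$, of full Lebesgue measure
and containing all the quadratic irrationals of $(0,1)$, with the
following property. Every critical circle map with rotation number in
$\Ar$ has an invariant distribution which is not a multiple of its
invariant probability measure.
\end{thmA}

The critical point may have any order, and the map may be analytic. The
iterates of such a map give examples with any number of critical points.

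\subsection{Cohomological stability}

For the same maps we solve the second problem.

\begin{thmB}
Every critical circle map with rotation number in $\Ar$ is
cohomologically $C^\infty$-stable. Hence, for $\phi\in C^\infty(\T)$,
equation \eqref{eq:CE} has a $C^\infty$ solution if and only if all the
invariant distributions vanish on $\phi$.
\end{thmB}

Both theorems follow from a statement in finite regularity,
Theorem~\ref{thm:finite}: finitely many conditions on a sufficiently
smooth $\phi$ decide whether \eqref{eq:CE} has a $C^r$ solution. In this
respect critical circle maps resemble the translation flows of
Forni~\cite{Fo} and the interval exchange maps of Marmi, Moussa and
Yoccoz~\cite{MMY}.

Our last result requires no arithmetic hypothesis. We write $q_n$ for
the denominators of the convergents of the rotation number.

\begin{thmC}
Let $F$ be a critical circle map with irrational rotation number.
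\begin{itemize}
\item[(i)] For each $r$, the $F$-invariant distributions of order at
  most $r$ form a finite-dimensional space.
\item[(ii)] If $F$ is cohomologically $C^\infty$-stable, then
  $\log q_n=O(n)$.
\end{itemize}
\end{thmC}

In particular, a Diophantine rotation number no longer guarantees
stability. The number with partial quotients $1,2,3,\dots$ is a
counterexample.

\subsection{About the proofs}

We start from the idea of~\cite{AK}. One renormalizes the cocycle
together with the map. Whatever is left at level $n$ can be removed by a
correction supported on two adjacent dynamical intervals, at a cost
which is a power of their length. Proposition~\ref{pro:local} is the
version of this principle for critical maps. When $\log q_n=O(n)$, fast
exponential decay of the renormalized cocycles even produces a $C^r$
solution (Proposition~\ref{pro:criterion}).

In~\cite{AK} the decay comes from the fact that the renormalized maps
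approach translations. Here they remain nonlinear, and we obtain fast
decay only on a closed subspace of finite codimension. This is enough to
show that the functions admitting a $C^1$ solution form a closed space.
The displacement function of $F$, minus its mean, lies outside that
space, and Theorem~A follows.

To obtain the decay we regard the renormalization of cocycles as a
product of quasi-compact operators. These are the special Birkhoff sums
of~\cite{MMY}. Transfer operators were used to produce invariant
distributions of other systems in~\cite{GL,FGL}. The main results we
quote are the real bounds, the rigidity theorem of Guarino, Martens and
de Melo, and the multiplicative ergodic theorem. They are stated in
\S\ref{sec:prelim}.

\subsection{Some open questions}

Our method does not answer the following two questions.

\begin{question}
Does the conclusion of Theorem~A hold for every irrational rotation
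number?
\end{question}

\begin{question}
For rotation numbers in $\Ar$, is the space of all invariant
distributions infinite-dimensional?
\end{question}

\section{Preliminaries}\label{sec:prelim}

\subsection{General notations}

We write $\|\cdot\|_k$ for the $C^k$ norm on $\T$ or on $[0,1]$, and
$|I|$ for the length of an interval. The interval with endpoints $x,y$
is denoted by $[x,y]$, whatever their order. The letter $C$ stands for a
positive constant that may change from line to line. It may depend on
the maps and on the orders of differentiation under consideration, but
never on the levels of renormalization or on the cocycle. We write
$x\asymp y$ when $C^{-1}\le x/y\le C$.

Throughout, $F$ is a critical circle map with critical point $0$, of odd
order $d\geq3$. We fix a lift $f$ with rotation number
$\alpha\in(0,1)\setminus\Q$. By~\cite{Yo}, $F$ is minimal. Its unique
invariant probability measure is $\mu$.

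\subsection{Cocycles, coboundaries and invariant distributions}

Birkhoff sums are denoted by $\Bs^j\phi=\sum_{i=0}^{j-1}\phi\circ F^i$.
We call $\phi$ a \emph{$C^r$-coboundary} if \eqref{eq:CE} has a solution
in $C^r(\T)$. By minimality, two continuous solutions differ by a
constant.

A distribution of order at most $k$ is a continuous linear functional
$\mathcal D$ on $C^k(\T)$. It is \emph{invariant} if
$\mathcal D(u\circ F)=\mathcal D(u)$ for all $u\in C^\infty(\T)$. By
density, this then holds for all $u\in C^k(\T)$.

\subsection{Arithmetic}

Let $a_1,a_2,\dots$ be the partial quotients of $\alpha$ and $p_n/q_n$
its convergents. Then $q_{n+1}=a_{n+1}q_n+q_{n-1}$, and
\begin{equation}\label{eq:cf}
  |q_n\alpha-p_n|<\frac1{q_{n+1}},\qquad
  \prod_{i=1}^n a_i\le q_n\le\prod_{i=1}^n(1+a_i).
\end{equation}
The Denjoy--Koksma inequality~\cite{He} gives
$\|\Bs^{q_n}\phi\|_0\le\|\phi\|_1$ whenever $\int\phi\,d\mu=0$.

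We identify $\alpha$ with its sequence of partial quotients. A
probability measure $\nu$ on these sequences is \emph{admissible} if it
is shift-invariant, ergodic, and $\int\log a_1\,d\nu<\infty$. We say
that $\Ar\subset(0,1)\setminus\Q$ is \emph{full} if
\begin{itemize}
\item it contains a set of full measure for every admissible $\nu$, and
\item membership in $\Ar$ is unaffected by adding or deleting finitely
  many initial partial quotients.
\end{itemize}
The Gauss measure and the measures carried by periodic sequences are
admissible. So a full set has full Lebesgue measure and contains the
quadratic irrationals of $(0,1)$.

\subsection{Critical circle maps}

For $n\ge1$ we put
\[
  f_n=f^{q_n}-p_n,\qquad I_n=[0,f_n(0)],\qquad J_n=I_n\cup I_{n+1},
  \qquad \ell_n=|I_n|,
\]
and we parametrize $I_n$ by $A_n(t)=t\,f_n(0)$, $t\in[0,1]$. We regard
these intervals as arcs of $\T$ as well. The first return map to $J_n$
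is $f_{n+1}$ on $I_n$ and $f_n$ on $I_{n+1}$, up to finitely many points.
Writing $I_n^i=F^i(I_n)$, the two towers
\[
  \Pa_n=\{I_n^i:0\le i<q_{n+1}\}\cup\{I_{n+1}^i:0\le i<q_n\}
\]
partition the circle, up to endpoints. Their elements are called
\emph{atoms}. One obtains $\Pa_{n+1}$ from $\Pa_n$ by carrying the
subdivision
\begin{equation}\label{eq:subdiv}
  I_n=I_{n+2}\cup\bigcup_{0\le j<a_{n+2}}\Delta_j,\qquad
  \Delta_j=f_{n+1}^j\big(f_n(I_{n+1})\big),
\end{equation}
up the first tower.

The following bounds are due to Herman and \'Swi\k{a}tek. For this
formulation see \cite[Theorem~3.1]{dFdM}.

\begin{theorem}[Real bounds]\label{thm:real}
There is $C$ such that, for every $n\geq1$:
\begin{itemize}
\item[(a)] the lengths of two adjacent atoms of $\Pa_n$ have ratio at
  most $C$;
\item[(b)] for $1\le i\le j\le q_{n+1}$, the map
  $F^{j-i}\colon I_n^i\to I_n^j$ is a diffeomorphism, and the ratio of
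  its derivatives at any two points is at most $C$.
\end{itemize}
\end{theorem}

By (a) we have $\ell_n\asymp\ell_{n+1}$. Also, each atom of $\Pa_n$
contains at least two atoms of $\Pa_{n+2}$. Hence there are
$\kappa,\lambda\in(0,1)$ such that
\begin{equation}\label{eq:exp}
  \ell_n\ge C^{-1}\kappa^n,\qquad\text{and}\qquad
  |I|\le C\lambda^{n-m}|I'|
\end{equation}
whenever $m\le n$, $I\in\Pa_n$, $I'\in\Pa_m$ and $I\subset I'$.

\begin{theorem}[{Rigidity, \cite[Theorem~A]{GMdM}}]\label{thm:rigid}
Consider two critical circle maps with the same irrational rotation
number, whose critical points are at $0$ and have the same order. The
orientation-preserving conjugacy $H$ between them that fixes $0$ is a
$C^1$ diffeomorphism, and it is $C^{1+\gamma}$ at $0$ for some
$\gamma\in(0,1)$. In particular,
\[
  H(x)=DH(0)\,x+O(|x|^{1+\gamma}),\qquad DH(0)>0.
\]
\end{theorem}

\subsection{The multiplicative ergodic theorem}

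Let $\sigma$ be an invertible ergodic transformation of a Lebesgue
probability space, and $X$ a separable Banach space. Let $T(z)$ be
bounded operators on $X$ such that $z\mapsto T(z)\psi$ is measurable for
each $\psi$ and $\log^+\|T\|$ is integrable. Put
$T^p(z)=T(\sigma^{p-1}z)\cdots T(z)$. We use the semi-invertible
Oseledets theorem of Gonz\'alez-Tokman and Quas~\cite{GTQ} in the
following form.

\begin{theorem}\label{thm:MET}
Suppose that each $T^p(z)$ lies within distance $Ce^{\theta_*p}$ of a
compact operator. Then for all $\theta>\theta_*$ outside a countable
set, there are $\delta>0$, a measurable function $1\le M(z)<\infty$ and,
almost everywhere, a splitting $X=E(z)\oplus V(z)$ such that:
\begin{itemize}
\item[(a)] $E(z)$ is finite-dimensional, $V(z)$ is closed, and both
  projections have norm at most $M(z)$;
\item[(b)] $T(z)E(z)=E(\sigma z)$ and $T(z)V(z)\subset V(\sigma z)$;
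\item[(c)] for all $p\ge0$, $v\in V(z)$ and $w\in E(z)$,
\[
  \|T^p(z)v\|\le M(z)e^{(\theta-\delta)p}\|v\|,\qquad
  \|T^p(z)w\|\ge M(z)^{-1}e^{(\theta+\delta)p}\|w\|.
\]
\end{itemize}
\end{theorem}

The excluded values are the Lyapunov exponents, and $E(z)$ is the sum of
the Oseledets spaces with exponent above $\theta$. The bounds in (c) are
uniform in $v$ by the Banach--Steinhaus theorem, and in $w$ by the
finite-dimensional Oseledets theorem.

\section{Proof of Theorems A and B}

We first deduce Theorems A and B from the following result, whose proof
is completed in \S\ref{sec:final}.

\begin{theorem}\label{thm:finite}
There is a full set $\Ar$ with the following property. If $F$ is a
critical circle map with rotation number in $\Ar$ and $r\ge1$, then for
some $k\ge r$ the space
\[
  B_{k,r}=\{\phi\in C^k(\T):\phi\text{ is a $C^r$-coboundary}\}
\]
is closed and of finite codimension in $C^k(\T)$.
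\end{theorem}

The new distribution will be detected by the function
\[
  \phi_*=f-\id-\alpha\in C^\infty(\T).
\]

\begin{lemma}\label{lem:disp}
For any irrational $\alpha$, the function $\phi_*$ has zero mean with
respect to $\mu$ and is not a $C^1$-coboundary.
\end{lemma}

\begin{proof}
The sums $\Bs^j\phi_*=f^j-\id-j\alpha$ are bounded, so the mean is zero.
Suppose that $\phi_*=u\circ F-u$ with $u\in C^1(\T)$. Then $h=\id-u$
satisfies $h\circ f=h+\alpha$, and therefore $Dh=(Dh\circ F^j)\,DF^j$
for every $j\ge1$. It follows that $Dh$ vanishes on the backward orbit
of the critical point, which is dense. So $h$ is constant, contradicting
$h(x+1)=h(x)+1$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Apply Theorem~\ref{thm:finite} with $r=1$. The space $B_{k,1}$ is closed
and does not contain $\phi_*$. By the Hahn--Banach theorem there is a
continuous functional $\mathcal D$ on $C^k(\T)$ that vanishes on
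$B_{k,1}$ and satisfies $\mathcal D(\phi_*)=1$. It is invariant because
$B_{k,1}$ contains the smooth coboundaries. It is not a multiple of
$\mu$ because $\int\phi_*\,d\mu=0$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $\phi$ be a $C^\infty$ limit of smooth coboundaries. By
Theorem~\ref{thm:finite}, $\phi$ is a $C^r$-coboundary for every $r$.
The solutions so obtained differ by constants, so they are $C^\infty$.
The last assertion follows from the Hahn--Banach theorem.
\end{proof}

\section{$C^r$-estimates}

\subsection{Estimates for the iterates}

The estimates of this subsection are of a standard kind; compare the
appendices of~\cite{dFdM}. We derive them from Theorem~\ref{thm:real} in
the form that we need.

For $0\le i\le q_{n+1}$, let $G_{n,i}\colon[0,1]\to[0,1]$ be the map
$F^i\colon I_n\to I_n^i$ read in affine coordinates:
\[
  G_{n,i}(t)=\frac{f^i(A_n(t))-f^i(0)}{f^i(A_n(1))-f^i(0)}.
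\]

\begin{lemma}\label{lem:Ck}
For each $s$, the norms $\|G_{n,i}\|_s$ are bounded independently of $n$
and $i$. Moreover, $DG_{n,i}(t)\ge C^{-1}t^{d-1}$.
\end{lemma}

\begin{proof}
The case $i=0$ is trivial. The case $i=1$ holds because, on $J_1$, the
derivative $Df(x)$ is $x^{d-1}$ times a positive smooth function. For
$i\geq1$ write $G_{n,i}=H_i\circ G_{n,1}$, where
$H_i=E_{i-1}\circ\dots\circ E_1$ and $E_j$ is
$F\colon I_n^j\to I_n^{j+1}$ read in affine coordinates.
Theorem~\ref{thm:real}(b) gives $DH_i\asymp1$. It remains to bound the
higher derivatives of $H_i$.

For $1\le j<q_{n+1}$ put
$\varepsilon_j=|I_n^j|/\operatorname{dist}(I_n^j,0)$. We claim that
$\sum_j\varepsilon_j^2\le C$. None of these atoms lies in $J_n$. For
$1\le m<n$, consider those lying in $J_m$ but not in $J_{m+1}$. Their
distance to $0$ is at least $\ell_m/C$, their total length is at most
$C\ell_m$, and each has length at most $C\lambda^{n-m}\ell_m$. They
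therefore contribute at most $C\lambda^{n-m}$ to the sum. The atoms not
lying in $J_1$ contribute at most $C$. This proves the claim.

Let $S$ denote the Schwarzian derivative. Near $0$ the function
$x^2SF(x)$ is smooth, so
$|D^sSF(x)|\le C\operatorname{dist}(x,0)^{-s-2}$. Since the
$\varepsilon_j$ are bounded, we get $\|SE_j\|_s\le C\varepsilon_j^2$.

Assume that all the $H_j$ are uniformly bounded in $C^{s+1}$, which is
true for $s=0$. The chain rule
\[
  SH_i=\sum_{1\le j<i}(SE_j\circ H_j)\,(DH_j)^2
\]
shows that $SH_i$ is bounded in $C^s$. The function $y=(DH_i)^{-1/2}$ is
bounded in $C^s$ and solves $y''=-\frac12(SH_i)\,y$. So $y$ is bounded
in $C^{s+2}$. As $y\asymp1$, the map $H_i$ is bounded in $C^{s+3}$, and
the lemma follows by induction.
\end{proof}

We have $I_{n+1}\subset f_{n+1}(I_n)\subset J_n$ and
$f_n(I_{n+1})\subset I_n$. For $n\ge2$, the interval $I_{n+1}$ occupies
a definite proportion of $I_{n-1}$, and we can apply the lower bound of
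Lemma~\ref{lem:Ck} to $G_{n-1,q_n}$. This gives
\begin{equation}\label{eq:images}
  |f_{n+1}(I_n)|\asymp|f_n(I_{n+1})|\asymp\ell_n .
\end{equation}
Consequently, on each of $I_n$ and $I_{n+1}$, the first return map $R_n$
to $J_n$ satisfies
\begin{equation}\label{eq:return}
  |D^sR_n|\le C\ell_n^{1-s},\qquad s\ge1 .
\end{equation}

The next lemma rests on the easy half of Yoccoz's lemma on almost
parabolic maps (see~\cite{dFdM}).

\begin{lemma}\label{lem:min}
The smallest length $m_n$ of an atom of $\Pa_n$ satisfies
$m_n\ge C^{-n}q_{n+1}^{-2}$.
\end{lemma}

\begin{proof}
Let $a=a_{n+2}$, $\eta=A_n^{-1}f_{n+1}A_n$ and $\vartheta(t)=t-\eta(t)$.
On $[0,1]$ the function $\vartheta$ is positive and bounded in $C^2$. By
\eqref{eq:images}, it is at least $C^{-1}$ at both endpoints.

It follows that $|\vartheta'|\le C\sqrt\vartheta$. Indeed, this is clear
unless $\vartheta(t)$ is small. In that case $t$ is at a definite
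distance from the endpoints, and we may take $x=\sqrt{\vartheta(t)}$ in
\[
  0<\vartheta(t\pm x)\le\vartheta(t)\pm x\,\vartheta'(t)+Cx^2 .
\]
So $\sqrt\vartheta$ is uniformly Lipschitz.

For $0\le j<a$ put $t_j=\eta^j(1)$ and $y_j=\sqrt{\vartheta(t_j)}$. Then
$y_j^2=t_j-\eta(t_j)=|\Delta_j|/\ell_n$. For $j+1<a$ we obtain
$|y_{j+1}-y_j|\le Cy_j^2$, while $y_{j+1}\asymp y_j$ by
Theorem~\ref{thm:real}(a). Hence $|y_{j+1}^{-1}-y_j^{-1}|\le C$. Since
$y_0\asymp1$, we conclude that $|\Delta_j|\ge\ell_n/(Ca^2)$.

The intervals $\Delta_j$ are at distance at least
$\ell_{n+2}\asymp\ell_n$ from $0$. By Lemma~\ref{lem:Ck}, for
$i<q_{n+1}$ the image under $F^i$ of each piece of \eqref{eq:subdiv}
therefore has length at least $|I_n^i|/(Ca^2)$. Thus
$m_{n+1}\ge m_n/(Ca_{n+2}^2)$, and \eqref{eq:cf} finishes the proof.
\end{proof}

\begin{lemma}\label{lem:global}
If $\log q_n=O(n)$, then for each $r$ there is $C$ such that
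$\|DF^j\|_r\le e^{Cn}$ for all $n\geq1$ and $0\le j\le q_n$.
\end{lemma}

\begin{proof}
Both towers of $\Pa_n$ have height at least $q_n$. So an orbit segment
of length at most $q_n$ consists of at most two pieces, each climbing
one tower. By Theorem~\ref{thm:real}(b), the derivative along each piece
is at most $C/m_n$. (If the piece starts at the base, bound its first
step by $\|DF\|_0$.) Hence $\|DF^j\|_0\le Cm_n^{-2}\le e^{Cn}$.

For $s\ge2$ we have $D^sF^{i+1}=(DF\circ F^i)\,D^sF^i+P_i$, where $P_i$
is a polynomial in $DF^i,\dots,D^{s-1}F^i$ of degree at most $s$ with
bounded coefficients. Therefore
\[
  D^sF^j=\sum_{i<j}(DF^{j-i-1}\circ F^{i+1})\,P_i ,
\]
and we conclude by induction on $s$.
\end{proof}

\subsection{Estimates for real cocycles}\label{sec:operators}

Let $X^k=C^k([0,1])\times C^k([0,1])$, with the maximum norm
$\|\cdot\|_k$. The \emph{$n$-th renormalization} of $\phi\in C^k(\T)$ is
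the pair of its Birkhoff sums along the two towers:
\[
  \phi^{[n]}=\big((\Bs^{q_{n+1}}\phi)\circ A_n,\
  (\Bs^{q_n}\phi)\circ A_{n+1}\big)\in X^k .
\]

Let $1\le m\le n$. An atom of $\Pa_n$ contained in $J_m$ has the form
$I_{n+e}^i\subset I_{m+e'}$, with $e,e'\in\{0,1\}$. It determines a
\emph{branch} of type $(e,e')$,
\[
  b=A_{m+e'}^{-1}\circ F^i\circ A_{n+e}\colon[0,1]\to[0,1].
\]
For $\psi=(\psi_0,\psi_1)\in X^k$ we define
\[
  (T_{m,n}\psi)_e=\sum_{e'=0,1}\ \sum_{b\text{ of type }(e,e')}
  \psi_{e'}\circ b .
\]
Cutting orbits at their visits to $J_m$, we see that
\[
  \phi^{[n]}=T_{m,n}\phi^{[m]},\qquad T_{l,n}=T_{m,n}T_{l,m}
  \quad(l\le m\le n).
\]
By \eqref{eq:subdiv}, the number $N_{m,n}$ of branches satisfies
\begin{equation}\label{eq:N}
  N_{m,n}\le2\prod_{m\le i<n}(1+a_{i+2}).
\end{equation}
Let $|b|$ be the length of the image of $b$. The images tile two copies
of $[0,1]$. Together with \eqref{eq:exp} and Lemma~\ref{lem:Ck}, this
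gives
\begin{equation}\label{eq:branches}
  \sum_b|b|=2,\qquad |b|\le C\lambda^{n-m},\qquad
  \|D^sb\|_0\le C|b|\quad(s\ge1).
\end{equation}

We also use the seminorm $|\psi|_k=\max_{1\le s\le k}\|D^s\psi\|_0$.

\begin{proposition}\label{pro:LY}
For $k\ge2$ there is $C$ such that, for all $m\le n$ and $\psi\in X^k$,
\begin{align}
  |T_{m,n}\psi|_k&\le C\lambda^{(k-1)(n-m)}|\psi|_k+C|\psi|_{k-1},
  \label{eq:LY1}\\
  \|T_{m,n}\psi\|_k&\le C\lambda^{(k-1)(n-m)}\|\psi\|_k
  +CN_{m,n}\|\psi\|_{k-1}.\label{eq:LY2}
\end{align}
\end{proposition}

\begin{proof}
By the chain rule and \eqref{eq:branches},
\[
  \|D^k(\psi_{e'}\circ b)\|_0\le C|b|^k|\psi|_k+C|b|\,|\psi|_{k-1}.
\]
The derivatives of orders $1,\dots,k-1$ are bounded by
$C|b|\,|\psi|_{k-1}$. Summing over $b$ gives \eqref{eq:LY1}. For
\eqref{eq:LY2}, add the bound $\|T_{m,n}\psi\|_0\le N_{m,n}\|\psi\|_0$.
\end{proof}

\section{Renormalized cocycles and coboundaries}

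\subsection{Localization of a cocycle}

The following proposition plays the role of the perturbation lemmas
of~\cite{AK}. Since $F^{-1}$ is not smooth, its proof uses only forward
iterates.

\begin{proposition}\label{pro:local}
For every $n\ge1$ and $\phi\in C^r(\T)$ there is a function $u$, as
smooth as $\phi$, such that $\tilde\phi=\phi-(u\circ F-u)$ is supported
in $J_n$ and
\[
  \|\tilde\phi\|_r\le C\ell_n^{-r}\,\|\phi^{[n]}\|_r .
\]
The function $u$ does not depend on $r$.
\end{proposition}

\begin{proof}
The map $R_n$ sends both endpoints of $J_n$ to $f_nf_{n+1}(0)$. By
\eqref{eq:images}, this point is at distance at least $\ell_n/C$ from
them. Fix a small $\varepsilon>0$. Choose a smooth
$\chi\colon\T\to[0,1]$, supported in the interior of $J_n$, with
$\|D^s\chi\|_0\le C\ell_n^{-s}$, and equal to $1$ at the points of $J_n$
whose distance to the endpoints exceeds $\varepsilon\ell_n$. By
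\eqref{eq:return} we can take $\varepsilon$, independently of $n$, so
that
\begin{equation}\label{eq:twostep}
  (1-\chi)(1-\chi\circ R_n)=0\quad\text{on }J_n .
\end{equation}
Define
\[
  u=-\sum_{j\ge0}\Big(\prod_{i=0}^j(1-\chi\circ F^i)\Big)\,\phi\circ F^j .
\]
By minimality only finitely many terms are nonzero. We have
$u=(1-\chi)(u\circ F-\phi)$, and therefore
\[
  \tilde\phi=\chi\cdot(\phi-u\circ F)
  =\chi\sum_{j\ge0}\Big(\prod_{i=1}^j(1-\chi\circ F^i)\Big)\,\phi\circ F^j .
\]
Let $\hat\phi$ be $\Bs^{q_{n+1}}\phi$ on $I_n$ and $\Bs^{q_n}\phi$ on
$I_{n+1}$. By \eqref{eq:twostep}, the last product vanishes from the
second return to $J_n$ onwards. So, except at finitely many points of
$J_n$,
\[
  \tilde\phi=\chi\cdot\big(\hat\phi+(1-\chi\circ R_n)\,\hat\phi\circ R_n\big).
\]
The estimate now follows from \eqref{eq:return} and the continuity of
the derivatives of $\tilde\phi$.
\end{proof}

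\subsection{A criterion for solvability}

\begin{proposition}\label{pro:criterion}
Assume $\log q_n=O(n)$, and let $r\ge1$. There is $K=K(F,r)>0$ such that
every $\phi\in C^r(\T)$ with $\|\phi^{[n]}\|_r=O(e^{-Kn})$ is a
$C^r$-coboundary.
\end{proposition}

\begin{proof}
Suppose that $0\le i,j\le q_{n+4}$, and that $F^i(x)$ and $F^j(x)$ are
interior to $J_n$. We claim that
\begin{equation}\label{eq:between}
  |D^s(\Bs^j\phi-\Bs^i\phi)(x)|\le e^{Cn}\|\phi^{[n]}\|_r,
  \qquad 0\le s\le r .
\end{equation}
We may assume that $i<j$ and, by continuity, that $x$ is not in the full
orbit of $0$. Cut the orbit of $x$ at its visits to $J_n$ between times
$i$ and $j$. Near $x$, this writes $\Bs^j\phi-\Bs^i\phi$ as a sum of at
most $q_{n+4}$ functions of the form
$\phi^{[n]}_e\circ A_{n+e}^{-1}\circ F^l$, with $l<q_{n+4}$. The claim
follows from Lemma~\ref{lem:global} and \eqref{eq:exp}.

By Theorem~\ref{thm:real}(a), both components of $J_n\setminus J_{n+2}$
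have length comparable to $\ell_n$. Choose a smooth
$\chi_n\colon\T\to[0,1]$, supported in the interior of $J_n$ and equal
to $1$ on $J_{n+2}$, with $\|\chi_n\|_r\le e^{Cn}$. Every orbit visits
$J_{n+2}$ at some time $0\le i<q_{n+3}$. Hence the denominators of
\[
  w_{n,j}=\frac{\chi_n\circ F^j}{\sum_{0\le i<q_{n+3}}\chi_n\circ F^i},
  \qquad 0\le j<q_{n+3},
\]
are at least $1$. These functions form a partition of unity, and
$\|w_{n,j}\|_r\le e^{Cn}$ by Lemma~\ref{lem:global}.

Put $u_n=-\sum_jw_{n,j}\,\Bs^j\phi$. Using
$(\Bs^j\phi)\circ F+\phi=\Bs^{j+1}\phi$, we find
\begin{align*}
  u_{n+1}-u_n&=\sum_{i,j}w_{n,i}\,w_{n+1,j}\,(\Bs^i\phi-\Bs^j\phi),\\
  u_n\circ F-u_n-\phi&=\sum_{i,j}w_{n,i}\,(w_{n,j}\circ F)\,
  (\Bs^i\phi-\Bs^{j+1}\phi).
\end{align*}
Each sum has at most $e^{Cn}$ terms, and \eqref{eq:between} applies on
the support of each product of weights. So both expressions have $C^r$
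norm at most $e^{C_1n}\|\phi^{[n]}\|_r$, where $C_1$ depends only on $F$
and $r$. With $K=C_1+1$, the sequence $u_n$ converges in $C^r$ to a
solution of \eqref{eq:CE}.
\end{proof}

\subsection{Proof of Theorem C}

\begin{proof}[Proof of (i)]
We use a covering argument of the kind that bounds the dimension of
attractors~\cite{Ma}. Let $\mu,\mathcal D_1,\dots,\mathcal D_L$ be
linearly independent invariant distributions of order at most $r$. By
Proposition~\ref{pro:local} and \eqref{eq:exp},
\begin{equation}\label{eq:Dbound}
  |\mathcal D_i(\phi)|\le C\kappa^{-rn}\|\phi^{[n]}\|_r .
\end{equation}
Choose $k\ge r+3$ with $\lambda^{k-2}\le\kappa^{2r}$. Let $C_0$ be the
constant in \eqref{eq:LY1}, choose $p\geq1$ with $C_0\lambda^p\le1/2$,
and put $\rho=\lambda^{(k-2)p}$.

By the Arzel\`a--Ascoli theorem there is an integer $\Lambda$ with the
following property. For every $t>0$, a subset of $X^k$ of
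$|\cdot|_k$-diameter at most $t$ splits into $\Lambda$ sets of
$|\cdot|_{k-1}$-diameter at most $\rho t/(2C_0)$. By \eqref{eq:LY1}, the
images of these sets under any $T_{m,m+p}$ have $|\cdot|_k$-diameter at
most $\rho t$.

Let $\mathcal B=\{\phi:\|\phi\|_k\le1,\ \int\phi\,d\mu=0\}$ and
$n=1+jp$. By induction on $j$, the set $\mathcal B$ splits into
$\Lambda^j$ pieces on each of which $\phi^{[n]}$ varies by at most
$C\rho^j$ in the seminorm $|\cdot|_k$. The Denjoy--Koksma inequality
gives $\|\phi^{[n]}\|_0\le1$ on $\mathcal B$. Subdividing according to
the value $\phi^{[n]}(0)\in[-1,1]^2$, we obtain $C\Lambda^j\rho^{-2j}$
pieces on each of which $\phi^{[n]}$ varies by at most $C\rho^j$ in norm.

By \eqref{eq:Dbound}, the map $(\mathcal D_1,\dots,\mathcal D_L)$ sends
each piece to a set of diameter at most
$C\kappa^{-rjp}\rho^j\le C\rho^{j/2}$. By linear independence, it sends
$\mathcal B$ onto a neighborhood of $0$ in $\R^L$. Comparing volumes, we
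get $1\le C\Lambda^j\rho^{-2j}\rho^{Lj/2}$ for all $j$. Hence
$L\le4+2\log\Lambda/\log(1/\rho)$.
\end{proof}

\begin{proof}[Proof of (ii)]
Choose $v\in C^\infty(\T)$ with $v(x)=x$ on $J_1$, and let
$\phi=\phi_*-(v\circ F-v)$. The renormalizations of $\phi$ are pairs of
constants:
\[
  \phi^{[n]}=(p_{n+1}-q_{n+1}\alpha,\ p_n-q_n\alpha).
\]
By Proposition~\ref{pro:local} and \eqref{eq:cf}, $\phi_*$ differs by a
smooth coboundary from a function $\tilde\phi_n$ such that, for every
$r$,
\[
  \|\tilde\phi_n\|_r\le C\kappa^{-rn}/q_{n+1}.
\]
If $(\log q_n)/n$ is unbounded, a subsequence of $\tilde\phi_n$ tends to
$0$ in $C^\infty$. Then $\phi_*$ is a limit of smooth coboundaries. By
Lemma~\ref{lem:disp} it is not one, so $F$ is not stable.
\end{proof}

\section{Renormalization of commuting pairs}

We wish to apply Theorem~\ref{thm:MET} to the operators $T_{n,n+1}$. The
sequence attached to a given map is not stationary. We therefore
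construct a stationary one and compare the two by rigidity.

\subsection{Limit chains}

A \emph{pair of order $d$} consists of two increasing $C^\infty$ maps
$\eta\colon[0,1]\to\R$ and $\xi\colon[\tau,0]\to\R$ such that:
\begin{itemize}
\item $\eta(0)=\tau<0$, $\xi(0)=1$ and $0<\eta(1)=\xi(\tau)<1$;
\item the only critical point of either map is $0$, and it has order $d$;
\item the maps $\eta\circ\xi$ and $\xi\circ\eta$, defined on opposite
  sides of $0$, have the same Taylor series there.
\end{itemize}
We topologize pairs by regarding $(\eta,\ t\mapsto\xi(\tau t))$ as an
element of $C^\infty([0,1])^2$. The map $F$ gives the pairs and
\emph{heights}
\[
  \zeta_n=(A_n^{-1}f_{n+1}A_n,\ A_n^{-1}f_nA_n),\qquad h_n=a_{n+2}.
\]
By Lemma~\ref{lem:Ck} and \eqref{eq:images}, the closure of
$\{\zeta_n:n\ge1\}$ in $C^\infty([0,1])^2$ is compact and consists of
pairs of order $d$.

Write $\zeta_n=(\eta,\xi)$ and $h=h_n$. Then $\zeta_{n+1}$ is obtained
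by rescaling
\[
  \big(\eta^h\circ\xi|_{[\tau,0]},\ \eta|_{[0,\eta^h(1)]}\big)
\]
through $t\mapsto\tau t$, and
\begin{equation}\label{eq:onestep}
  (T_{n,n+1}\psi)(t)=\Big(\psi_1(t)+\sum_{j=0}^{h-1}
  \psi_0\big(\eta^j(\xi(\tau t))\big),\ \ \psi_0\big(\eta^h(1)\,t\big)\Big).
\end{equation}

Now fix a critical circle map $F_0$ of order $d$ with irrational
rotation number. A \emph{limit chain} of $F_0$ is a sequence
$z=(\zeta_n(z),h_n(z))_{n\in\Z}$ of pairs and positive integers, each
finite segment of which is a limit of segments of the sequence
$(\zeta_n,h_n)$ of $F_0$.

The rule giving $\zeta_{n+1}$ in terms of $\zeta_n$ passes to the limit.
So does the subdivision \eqref{eq:subdiv}, whose pieces do not
degenerate, by the proof of Lemma~\ref{lem:min}. Thus $\zeta_{n+1}(z)$
is a rescaled first return map of $\zeta_n(z)$. Formula
\eqref{eq:onestep} defines operators $T^z_{m,n}$, whose branches are
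$C^\infty$ limits of branches of $F_0$. Hence \eqref{eq:N},
\eqref{eq:branches} and Proposition~\ref{pro:LY} hold for all limit
chains, with the constants of $F_0$.

We shall use smoothing operators $\Sigma_t\colon X^k\to X^{k+1}$, for
$0<t<1$, obtained by extension and convolution. They satisfy
\begin{equation}\label{eq:smooth}
  \|\Sigma_t\psi\|_{k+1}\le Ct^{-1}\|\psi\|_k,\qquad
  \|\psi-\Sigma_t\psi\|_{k-s}\le Ct^{s}\|\psi\|_k\quad(s=0,1).
\end{equation}
By \eqref{eq:LY2}, for a map or for a limit chain,
\begin{equation}\label{eq:high}
  \|T_{m,n}(1-\Sigma_t)\|_{X^k\to X^k}
  \le C\lambda^{(k-1)(n-m)}+CN_{m,n}\,t .
\end{equation}

\subsection{Comparison with a limit chain}

\begin{proposition}\label{pro:compare}
Let $F$ have order $d$, and let $z$ be a limit chain of $F_0$ with
$h_n(z)=a_{n+2}$ for all large $n$. Take $\lambda<1$ so that
\eqref{eq:exp} holds for both $F$ and $F_0$. Then there is $\rho\in(0,1)$
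such that, for every $k\geq2$, all large $m$ and all $n\ge m$,
\[
  \|T_{m,n}-T^z_{m,n}\|_{X^k\to X^k}
  \le C\lambda^{(k-1)(n-m)}+CN_{m,n}\,\rho^m .
\]
\end{proposition}

\begin{proof}
We use the classical gluing of a pair into a circle map. Identify the
endpoints of $[\tau,\xi(\tau)]$. As a chart at the identified point,
take $x$ to the left of $\xi(\tau)$ and $\xi(x)$ to the right of $\tau$.
On the resulting smooth circle define
\[
  g=\eta\circ\xi\ \text{ on }[\tau,0],\qquad
  g=\eta\ \text{ on }[0,\xi(\tau)].
\]
Near the identified point $g$ reads as $\eta$. Near $0$ it reads as
$\eta\circ\xi$ on the left and $\xi\circ\eta$ on the right. So $g$ is a
$C^\infty$ critical circle map of order $d$. It is the first return map
of the pair to $[\tau,\xi(\tau)]$.

Choose $l$ such that the heights of $F$ and $z$ agree from level $l$ on.
Let $g$ and $g^z$ be obtained by gluing $\zeta_l$ and $\zeta_l(z)$. The
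heights determine the itinerary of $0$ with respect to the two intervals
of definition, and the frequencies of this itinerary determine the
rotation number. So $g$ and $g^z$ have the same rotation number. It is
irrational because $F$ has no periodic points. Let $H$ be the conjugacy
from $g^z$ to $g$ given by Theorem~\ref{thm:rigid}.

For large $m$, let $[0,x_m]$ be the interval of $g^z$ that corresponds
to $I_m$. The points $x_m$ are iterates of $0$, and the branches are
rescaled iterates of the glued map. In both cases the number of
iterations depends only on the heights. Hence $H$ carries $[0,x_m]$ to
the corresponding interval of $g$. Setting $H_m(t)=H(tx_m)/H(x_m)$, we
see that corresponding branches of $T_{m,n}$ and $T^z_{m,n}$, of type
$(e,e')$, satisfy
\[
  b\circ H_{n+e}=H_{m+e'}\circ b^z .
\]
Theorem~\ref{thm:rigid} gives
$\|H_m-\id\|_0\le C|x_m|^\gamma\le C\lambda^{\gamma m}$. The branches
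are uniformly Lipschitz, so $\|b-b^z\|_0\le C\lambda^{\gamma m}$.

Put $\rho=\lambda^{\gamma/4}$. Interpolating with the $C^{2k}$ bounds in
\eqref{eq:branches}, we get $\|b-b^z\|_k\le C\rho^{2m}$, and therefore
\[
  \|(T_{m,n}-T^z_{m,n})\psi\|_k\le CN_{m,n}\,\rho^{2m}\|\psi\|_{k+1}.
\]
Take $t=\rho^m$. Apply the last bound to $\Sigma_t\psi$, using
\eqref{eq:smooth}, and estimate both operators on $\psi-\Sigma_t\psi$ by
\eqref{eq:high}. The proposition follows.
\end{proof}

\subsection{A stationary chain and the set $\Ar$}\label{sec:A}

Fix an admissible measure $\nu$ and an odd $d\ge3$. Choose a number
whose partial quotients contain every finite word with the frequency
prescribed by $\nu$. Let $F_0$ be a critical circle map of order $d$
with this rotation number; one is obtained by composing any map of order
$d$ with a suitable rotation. Let $\mathcal K$ be the compact closure of
its pairs.

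Extend the sequence $(\zeta_n,h_n)$ of $F_0$ arbitrarily to $n\le0$.
This gives a point of $(\mathcal K\times\N)^\Z$. Consider the empirical
measures of its forward orbit under the shift $\sigma$. They are tight,
by the choice of the rotation number. Any limit measure is
$\sigma$-invariant, is carried by the limit chains of $F_0$, and gives
$(h_n)_{n\ge0}$ the law $\nu$. Since $\nu$ is ergodic, almost every
ergodic component has the same three properties. We fix such a component
$\mathbf P$.

For $k\ge2$, consider the operators $T(z)=T^z_{0,1}$ on the separable
space $X^k$. By \eqref{eq:onestep}, the map $z\mapsto T(z)\psi$ is
continuous for each $\psi$. We have $\|T(z)\|\le Ch_0(z)$, so
$\log^+\|T\|$ is integrable. The operators $\Sigma_t$ are compact on
$X^k$. Taking $t$ small in \eqref{eq:high}, we see that
Theorem~\ref{thm:MET} applies with $\theta_*=(k-1)\log\lambda_0$, where
$\lambda_0$ is the rate in \eqref{eq:exp} for $F_0$.

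For each $k$, fix a countable dense set $\Theta_k\subset(\theta_*,\infty)$
of values of $\theta$ allowed by that theorem. For each $k$ and
$\theta\in\Theta_k$, fix a set $Z_{k,\theta}$ of positive measure on
which the function $M$ is bounded. Put
$\beta=\int\log(1+h_0)\,d\mathbf P$. We call a limit chain $z$
\emph{typical} if:
\begin{itemize}
\item $\frac1n\sum_{0\le i<n}\log(1+h_i(z))\to\beta$;
\item for all $k$ and $\theta\in\Theta_k$, the conclusions of
  Theorem~\ref{thm:MET} hold along the whole orbit of $z$, and the
  forward orbit visits $Z_{k,\theta}$ with limiting frequency
  $\mathbf P(Z_{k,\theta})$.
\end{itemize}
Typical chains form a $\sigma$-invariant set of full measure.

Let $\Ar_{\nu,d}$ be the set of numbers $\alpha$ for which there is a
typical $z$ with $a_{n+2}=h_n(z)$ for all large $n$. Membership in this
set is unaffected by adding or deleting initial partial quotients.
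Moreover, the typical chains contain a countable union of compact sets
of total measure one. The image of this union under
$z\mapsto(h_n(z))_{n\ge0}$ is a Borel subset of $\Ar_{\nu,d}$ of full
$\nu$-measure. Therefore
\[
  \Ar=\bigcup_{\nu\text{ admissible}}\ \bigcap_{d\ge3\text{ odd}}\Ar_{\nu,d}
\]
is a full set. By \eqref{eq:cf}, its elements satisfy $\log q_n=O(n)$.

\section{Proof of Theorem~\ref{thm:finite}}\label{sec:final}

It remains to transfer the fast-decaying subspace from a typical chain
to $F$. This is in the spirit of Ruelle's perturbation
theorem~\cite{Ru}, except that, as in~\cite{KL}, the perturbation loses
a derivative. We deal with the loss by grouping the operators in long
blocks, to which the following elementary form of the Lyapunov--Perron
argument applies.

\begin{lemma}\label{lem:perron}
Let $X=E_j\oplus V_j$, $j\ge0$, be splittings of a Banach space with
$\dim E_0<\infty$ and with projections of norm at most $M$, where
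$M\geq1$. Let $L_j,L_j'$ be bounded operators such that $L_j$ maps $E_j$
isomorphically onto $E_{j+1}$ and maps $V_j$ into $V_{j+1}$. Assume that
\[
  \max\big\{\|L_j|_{V_j}\|,\ \|(L_j|_{E_j})^{-1}\|,\ \|L_j'-L_j\|\big\}
  \le\frac1{8M}.
\]
Then there is a closed subspace $W$ of finite codimension such that
$\sup_j\|L'_j\cdots L'_0w\|<\infty$ for every $w\in W$.
\end{lemma}

\begin{proof}
Let $P_j$ and $Q_j$ be the projections onto $E_j$ and $V_j$, and put
$U_j=L_j'-L_j$. A sequence $(x_j)$ satisfies $x_{j+1}=L_j'x_j$ for all
$j$ if and only if
\begin{align*}
  Q_{j+1}x_{j+1}&=L_jQ_jx_j+Q_{j+1}U_jx_j,\\
  P_jx_j&=(L_j|_{E_j})^{-1}P_{j+1}(x_{j+1}-U_jx_j)
\end{align*}
for all $j$. Given $v\in V_0$, add the condition $Q_0x_0=v$. The system
takes the form $x=(v,0,0,\dots)+\Gamma x$, where $\Gamma$ is a linear
operator of norm at most $1/2$ on bounded sequences. So it has a unique
bounded solution, which depends linearly and continuously on $v$. The
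initial terms $x_0$ of these solutions form the graph of a bounded
operator from $V_0$ to $E_0$. We take this graph as $W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let $F$ have order $d$ and rotation number in the set $\Ar$ of
\S\ref{sec:A}. Let $z$ be a typical chain of order $d$ with
$h_n(z)=a_{n+2}$ for large $n$. Take $\lambda\geq\lambda_0$ and $\rho$
as in Proposition~\ref{pro:compare}, and $K=K(F,r)$ as in
Proposition~\ref{pro:criterion}. Choose $k\ge r+1$ and
$\theta\in\Theta_k$ such that
\begin{equation}\label{eq:theta}
  (k-1)\log\lambda<\theta<-K-1 .
\end{equation}
Let $\delta$, $E$ and $V$ be given by Theorem~\ref{thm:MET}, and let $M$
be a bound for $M(\cdot)$ on $Z_{k,\theta}$. Finally, choose
$\varepsilon>0$ such that
\begin{equation}\label{eq:eps}
  2\varepsilon(\beta+1+|\theta|)<\min\{1,\log(1/\rho)\}.
\end{equation}

The orbit of $z$ visits $Z_{k,\theta}$ with a positive limiting
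frequency. Starting from an arbitrarily large $n_0$, we can therefore
find times $n_0<n_1<\cdots$ with
\[
  \sigma^{n_j}z\in Z_{k,\theta},\qquad
  \varepsilon n_j\le s_j:=n_{j+1}-n_j\le2\varepsilon n_j .
\]
By \eqref{eq:N} and typicality,
$\log N_{n_j,n_{j+1}}\le\beta s_j+o(n_j)$. So, if $n_0$ is large,
\begin{equation}\label{eq:Nj}
  N_{n_j,n_{j+1}}\le e^{(\beta+1)s_j}\quad\text{for all }j .
\end{equation}

On $X^k$ consider the operators
\[
  L_j=e^{-\theta s_j}\,T^z_{n_j,n_{j+1}},\qquad
  L'_j=e^{-\theta s_j}\,T_{n_j,n_{j+1}},
\]
and the subspaces $E_j=E(\sigma^{n_j}z)$ and $V_j=V(\sigma^{n_j}z)$. By
Theorem~\ref{thm:MET}, both $\|L_j|_{V_j}\|$ and $\|(L_j|_{E_j})^{-1}\|$
are at most $Me^{-\delta s_j}$. By Proposition~\ref{pro:compare} and
\eqref{eq:Nj},
\[
  \|L_j'-L_j\|\le C\big(\lambda^{k-1}e^{-\theta}\big)^{s_j}
  +Ce^{(\beta+1+|\theta|)s_j}\rho^{n_j}.
\]
In view of \eqref{eq:theta} and \eqref{eq:eps}, these three norms tend
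to zero as $n_0\to\infty$, uniformly in $j$. We fix $n_0$ so large that
Lemma~\ref{lem:perron} applies, and obtain a subspace $W\subset X^k$.
Then
\[
  \mathcal W=\{\phi\in C^k(\T):\phi^{[n_0]}\in W\}
\]
is closed and of finite codimension in $C^k(\T)$.

Let $\phi\in\mathcal W$. By the definition of $W$, we have
$\|\phi^{[n_j]}\|_k=O(e^{\theta n_j})$. For $n_j\le n<n_{j+1}$,
estimates \eqref{eq:LY2} and \eqref{eq:Nj} give
$\|T_{n_j,n}\|\le Ce^{(\beta+1)s_j}$. Using \eqref{eq:eps} and
\eqref{eq:theta}, we conclude that
\[
  \|\phi^{[n]}\|_k=O\big(e^{\theta n+(\beta+1+|\theta|)s_j}\big)
  =O\big(e^{(\theta+1)n}\big)=O(e^{-Kn}).
\]
By Proposition~\ref{pro:criterion}, $\phi$ is a $C^r$-coboundary.

Thus $\mathcal W\subset B_{k,r}$. So $B_{k,r}$ is the preimage of a
linear subspace of the finite-dimensional space $C^k(\T)/\mathcal W$,
and it is therefore closed and of finite codimension.
\end{proof}

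\end{document}
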